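\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\dS}{\mathbb S^{n+1}_1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Scalar curvature in de Sitter space]{Compactness and rigidity for
spacelike hypersurfaces of large scalar curvature in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\geq3$, be a complete spacelike hypersurface immersed in de
Sitter space, with scalar curvature $R$. We prove that $M$ is compact if
$R\geq(n-1)(n-2)$ everywhere. The constant is sharp, and no other curvature
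bound is assumed. Combined with a Weyl-type estimate, this shows that $M$ is
a totally umbilical sphere if $R$ is constant and
$(n-1)(n-2)\leq R\leq n(n-1)$. This answers a question posed by H.~Li in
1997, for which an affirmative answer was known when the mean curvature is
bounded.
\end{abstract}
\maketitle

\section{Introduction}

In 1977, Goddard~\cite{goddard} conjectured that a complete spacelike
hypersurface of constant mean curvature in de Sitter space
\[
 \dS=\{X\in\R^{n+1,1}:\ip XX=1\}
\]
must be totally umbilical. The conjecture is false in general, but it holds
when the mean curvature is small, by Akutagawa~\cite{akutagawa}, and when
the hypersurface is compact, by Montiel~\cite{montiel}.

For constant scalar curvature $R\leq n(n-1)$, the compact case was treated
by H.~Li~\cite{li} and by Cheng and Ishikawa~\cite{chengishikawa}. In the
same paper Li asked the following question: \emph{Is a complete spacelike
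hypersurface of $\dS$, $n\geq3$, totally umbilical if its scalar curvature
is constant and}
\begin{equation}\label{eq:range}
 \frac{n-2}{n}\leq\frac{R}{n(n-1)}\leq1\,?
\end{equation}
Camargo, Chaves and Sousa~\cite{ccs} showed that this is so if the mean
curvature is bounded. Hu, Scherfner and Zhai~\cite{hsz} studied
hypersurfaces with two distinct principal curvatures. To our knowledge the
question has remained open without hypotheses of this kind. The difficulty
is that $R$ does not control the mean curvature, and without such control
there is no evident lower Ricci bound with which to apply the Omori--Yau
principle.

Our main result answers Li's question. Throughout, hypersurfaces are smooth,
connected and immersed, and $n\geq3$.

\begin{thm}\label{thm:li}
Let $X\colon M^n\to\dS$ be a complete spacelike hypersurface whose scalar
curvature is constant and satisfies~\eqref{eq:range}. Then $M$ is a totally
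umbilical sphere.
\end{thm}

The principal step is a theorem of Bonnet--Myers type for the scalar
curvature, in which $R$ need not be constant or bounded above.

\begin{thm}\label{thm:compact}
Let $X\colon M^n\to\dS$ be a complete spacelike hypersurface with
$R\geq(n-1)(n-2)$. Then $M$ is compact, and is embedded as a graph over
$\S^n$.
\end{thm}

\begin{rem}
The cylinders $\mathbb H^1(\sinh t)\times\S^{n-1}(\cosh t)$, $t>0$, are
complete and spacelike, with $R=(n-1)(n-2)/\cosh^2t$. Hence the lower bound
is sharp in both theorems. For $n=2$ these cylinders are flat, and both
theorems fail. We make no claim about umbilicity when $R>n(n-1)$.
\end{rem}

Our starting point is the method by which Y.~Y.~Li and Weinstein~\cite{lw}
extended Weyl's estimate to convex hypersurfaces of $\R^{n+1}$; see
also~\cite{chengyau,guanli}. The Gauss equation turns the scalar curvature
into an elliptic operator on the second fundamental form $\chi$. One then
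applies the maximum principle to $H=\tr\chi$ and to weights built from the
position vector. In de Sitter space the coefficient of $H^2$ in the
resulting inequality is $R-(n-1)(n-2)$, which accounts for the threshold
in~\eqref{eq:range}.

\begin{thm}\label{thm:weyl}
Let $M^n$ be a complete spacelike hypersurface of $\dS$ with
$(n-1)(n-2)<R\leq n(n-1)$. Then
\[
 H^2\leq\sup_M\left(n^2-\frac{n}{n-1}\,R
 +\frac{\Delta R}{R-(n-1)(n-2)}\right).
\]
\end{thm}

\begin{rem}
For compact $M$ the computation behind Theorems~\ref{thm:li}
and~\ref{thm:weyl} is essentially known; see~\cite{li}, and~\cite{bkl} for
Weyl estimates in de Sitter space. We include it for completeness. What is
new is Theorem~\ref{thm:compact}, which makes the maximum principle
available on a hypersurface that is only assumed complete.
\end{rem}

The weights we use for Theorem~\ref{thm:compact} are concave functions of
null linear coordinates. A complete spacelike hypersurface need not be
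proper or achronal, so these coordinates may fail to be positive on all of
$M$. To choose them we use the maximal balls of Kulkarni and
Pinkall~\cite{kp} and their relation to de Sitter geometry, due to
Scannell~\cite{scannell}. The function $\tau$ of Section~\ref{sec:balls} is
the cosmological time, whose level sets were used as barriers for the mean
curvature in~\cite{abbz}. We prove the properties that we need. For recent
work on the Euclidean problem for immersed hypersurfaces, see~\cite{fli,yz}.

In Section~\ref{sec:weyl} we deduce Theorems~\ref{thm:li}
and~\ref{thm:weyl} from Theorem~\ref{thm:compact}.
Section~\ref{sec:barriers} contains the barrier inequality, and
Section~\ref{sec:balls} describes the ideal boundary of $M$. In
Section~\ref{sec:necks} we exclude isolated ideal points, and show that $M$
contains a long neck wherever $\tau$ is small. Theorem~\ref{thm:compact} is
proved in Section~\ref{sec:compact}.

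\section{A Weyl Estimate in de Sitter Space}\label{sec:weyl}

Let $g$ be the induced metric, $N$ the future unit normal, and
$\chi=\ip{dN}{dX}$, with eigenvalues $\kappa_i$. For a symmetric form $S$,
let $\sigma(S)=\frac12((\tr S)^2-|S|^2)$, and write $\sigma=\sigma(\chi)$.
By the Gauss equation the sectional curvatures of the principal planes are
$1-\kappa_i\kappa_j$, so that
\[
 R=n(n-1)-2\sigma .
\]
Thus the hypothesis of Theorem~\ref{thm:compact} is $\sigma\leq n-1$.

If $\tr S>0$ and $\sigma(S)>0$, then $|S|<\tr S$, and the derivative
$(\tr S)g-S$ of $\sigma$ at $S$ is positive definite. Following the segment
from $S$ to $S'$, we obtain
\begin{equation}\label{eq:mono}
 \tr S>0,\quad\sigma(S)>0,\quad S'\geq S
 \quad\Longrightarrow\quad\sigma(S')\geq\sigma(S).
\end{equation}

\begin{lemma}\label{lem:weyl}
Let $T=Hg-\chi$. Then
\begin{equation}\label{eq:weyl}
 T^{ij}H_{;ij}\geq\Delta\sigma+|\nabla\chi|^2-|\nabla H|^2
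 +(n-1-\sigma)\Big(H^2-\frac{2n}{n-1}\sigma\Big).
\end{equation}
Where $\sigma\neq0$, equality holds only at umbilical points.
\end{lemma}

\begin{proof}
Take the Laplacian of $2\sigma=H^2-|\chi|^2$ and commute derivatives, using
the Codazzi equations. This gives
\[
 T^{ij}H_{;ij}=\Delta\sigma+|\nabla\chi|^2-|\nabla H|^2
 +\sum_{i<j}(1-\kappa_i\kappa_j)(\kappa_i-\kappa_j)^2 .
\]
If $\sigma_3$ is the third elementary symmetric function of the $\kappa_i$,
the last sum equals
\[
 (n-1)H^2-2n\sigma-(\sigma H^2-4\sigma^2+3H\sigma_3).
\]
Newton's inequality states that $3H\sigma_3\leq2(n-2)\sigma^2/(n-1)$, and
that for $\sigma\neq0$ equality holds only if all the $\kappa_i$ coincide.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
By Theorem~\ref{thm:compact}, $|H|$ attains its maximum at some point.
Reversing time if necessary, we may assume that $H\geq0$ there. Since
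$\sigma\geq0$, we have $T\geq0$ at this point, and also $\nabla H=0$ and
$\nabla^2H\leq0$. The estimate now follows from~\eqref{eq:weyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:li}]
Here $\sigma\in[0,n-1]$ is constant, and $M$ is compact. We always have
$H^2\geq2n\sigma/(n-1)$, with equality exactly at umbilical points. If
$\sigma<n-1$, Theorem~\ref{thm:weyl} gives the opposite inequality.

If $\sigma=n-1$, we may assume $H>|\chi|$, so that $T>0$. The identity
$H\nabla_kH=\chi^{ij}\chi_{ij;k}$ gives $|\nabla H|\leq|\nabla\chi|$, and
hence $T^{ij}H_{;ij}\geq0$. By the strong maximum principle $H$ is constant.
Then equality holds in~\eqref{eq:weyl}, and every point is umbilical.
\end{proof}

\section{Barriers}\label{sec:barriers}

For $a\in\R^{n+1,1}$ define $u_a=-\ip Xa$ and $\hat u_a=-\ip Na$. On any
spacelike hypersurface we have
\begin{equation}\label{eq:linear}
 \nabla^2u_a=\hat u_a\chi-u_ag,\qquad
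 \nabla u_a\cdot\nabla u_b=\ip ab-u_au_b+\hat u_a\hat u_b .
\end{equation}
If $a$ is future null, then $\hat u_a=(u_a^2+|\nabla u_a|^2)^{1/2}$.

\begin{lemma}\label{lem:barrier}
Let $\xi_i$ be finitely many future null vectors, let $u_i=u_{\xi_i}$, and
let $0\leq s<1$. Suppose that $F=\sum\phi_i(u_i)$ has a local minimum at a
point of a spacelike hypersurface at which
\[
 u_i>0,\qquad A_i:=u_i\phi_i'>0,\qquad -u_i^2\phi_i''\geq(1-s)A_i .
\]
Put $p_i=A_i/\sum A_k$, $w_i=\nabla\log u_i$ and $m=\sum p_i|w_i|^2$. Then
$\chi>0$ at this point, and the following statements hold.
\begin{enumerate}
\item[(a)] If $sm<1/2$, in particular if $s=0$, then $\sigma>n-1$.
\item[(b)] If there are two terms, then
$m\leq|\ip{\xi_1}{\xi_2}|/(u_1u_2)$.
\item[(c)] If there are two terms and $4p_1p_2\leq\theta<1$, then
$\sigma>n-1$, provided that $s$ is small in terms of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
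Let $D=\sum p_i(1+|w_i|^2)^{1/2}$. By~\eqref{eq:linear}, the conditions
$\nabla F=0$ and $\nabla^2F\geq0$ give
\[
 \sum p_iw_i=0,\qquad D\chi\geq g+(1-s)\sum p_i\,w_i\otimes w_i .
\]
Hence $\chi>0$, and by~\eqref{eq:mono},
\begin{equation}\label{eq:barrier}
 \sigma\geq(n-1)\,\frac{n/2+(1-s)m}{D^2}.
\end{equation}
Since $D^2\leq1+m$ and $n\geq3$, we obtain (a).

With two terms we may write $w_1=-p_2z$ and $w_2=p_1z$. Then
$m=p_1p_2|z|^2=-w_1\cdot w_2$, and~\eqref{eq:linear} gives
\[
 \frac{|\ip{\xi_1}{\xi_2}|}{u_1u_2}
 =m+(1+|w_1|^2)^{1/2}(1+|w_2|^2)^{1/2}-1\geq m .
\]
This is (b). For (c) we may assume $sm\geq1/2$. Then
\[
 D\leq1+2p_1p_2|z|\leq(\sqrt{2s}+\sqrt\theta\,)\sqrt m,
\]
and~\eqref{eq:barrier} gives the conclusion for small $s$.
\end{proof}

We will also use the usual comparison: if $M$ touches a spacelike
hypersurface $M'$ from its future side, then $\chi_M\geq\chi_{M'}$ at the
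point of contact.

\section{Lifting Round Balls}\label{sec:balls}

From now on $M$ is a complete spacelike hypersurface. A choice of Lorentz
frame gives coordinates
\[
 X=\Big(\frac{x}{\sin r},\,\cot r\Big),\qquad x\in\S^n,\quad0<r<\pi,
\]
in which the de Sitter metric is $(|dx|^2-dr^2)/\sin^2r$. Future infinity is
$r=0$. We identify $\zeta\in\S^n$ with the null vector $(\zeta,1)$, so that
\[
 u_\zeta=\frac{\cos r-x\cdot\zeta}{\sin r}.
\]
Each spacelike vector $Y$ determines an open round ball
$B(Y)=\{\zeta:\ip Y\zeta>0\}$. For $q\in M$, the ball $B(q)=B(X(q))$ has
center $x(q)$ and radius $r(q)$.

Since $M$ is spacelike, $x\colon M\to\S^n$ is a local diffeomorphism, and
$|dr|<1$ in the pulled-back metric $\gamma=|dx|^2$. We say that a connected
set $V\subset\S^n$ \emph{lifts} if $x$ has a continuous section over $V$,
and we write $\wt V$ for the image of the section. Two lifts that meet agree
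on $V\cap V'$ if this set is connected. The following fact will supply the
connectedness.

\begin{lemma}\label{lem:three}
An intersection of at most three open round balls in $\S^n$, $n\geq3$, is
connected.
\end{lemma}

\begin{proof}
For a suitable orthogonal projection $\R^{n+1}\to\R^3$, the intersection is
the preimage in $\S^n$ of a convex set $C$, cut out of the closed unit ball
by three open half-spaces. A nonempty intersection of three half-spaces of
$\R^3$ is unbounded. Hence $C$, if nonempty, contains a point of the unit
sphere, and this point has only one preimage. Every point of the
intersection is joined to that preimage by a path over a segment of $C$.
\end{proof}

The function $r$ extends continuously to the completion of $(M,\gamma)$. As
$g$ is complete, $r=0$ or $r=\pi$ at each added point. Denote these two
closed sets of added points by $\partial^+$ and $\partial^-$. If both are
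empty, then $x$ is a covering, hence a diffeomorphism, and the conclusion of
Theorem~\ref{thm:compact} holds.

\begin{lemma}\label{lem:type}
One of the sets $\partial^+$, $\partial^-$ is empty.
\end{lemma}

\begin{proof}
Otherwise, by connectedness, some $q\in M$ has the same distance $\rho$ from
both sets. The ball of radius $\min(\rho,\pi)$ about $x(q)$ lifts through
$q$. If $\rho>\pi$, the section extends to all of $\S^n$ and $M$ is compact,
so $\rho\leq\pi$. The closure of the lifted ball in the completion is
compact, and contains points of both $\partial^+$ and $\partial^-$.

These points are joined within the ball by a path of length at most $\pi$.
If $\rho\leq\pi/2$, pass through the center. If $\rho>\pi/2$, follow a
concentric sphere close to the boundary. Along this path $r$ changes by
$\pi$, which contradicts $|dr|<1$.
\end{proof}

Time reversal preserves $\sigma$, so we assume henceforth that
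$\partial^-=\emptyset$. This condition does not depend on the frame. Indeed,
a change of frame is a diffeomorphism of $\S^n\times[0,\pi]$, and $\gamma$
is comparable on $M$ to $|dx|^2+dr^2$. Since $|dr|<1$, the closed ball
$\overline{B(q)}$, and therefore a slightly larger ball, lifts through $q$.
We denote the lift of $B(q)$ by $\wt B(q)$.

The space $(M,x)$ and its subsets $\wt B(q)$ are also independent of the
frame, in the following sense. Let $x'$ and $\wt B'(q)$ refer to a second
frame, and let $h(q)$ be the point of $\wt B(q)$ over $x'(q)$. Then $h$ is
continuous and $x\circ h=x'$, so $h$ maps $\wt B'(q)$ onto $\wt B(q)$. The
map defined in the same way with the frames exchanged is therefore inverse
to $h$. We may thus move $M$ by any isometry which preserves the time
orientation, and carry all lifts along.

A point $\zeta\in\partial B$ is an \emph{ideal point} of a lifted ball
$\wt B$ if the section does not extend continuously to $\zeta$. If there is
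no ideal point, a larger ball lifts. A \emph{band} is the complement of two
disjoint closed balls. Lemma~\ref{lem:three} has the following consequence,
which we use repeatedly.
\begin{enumerate}
\item[(P)] \emph{Let $\zeta$ be an ideal point of $\wt B$. If a lifted ball
or band $\wt V$ meets $\wt B$, then $\zeta\notin V$. In particular,
$u_\zeta(q)>0$ whenever $\wt B(q)$ meets $\wt B$.}
\end{enumerate}
We say that $M$ has a \emph{puncture} if some punctured ball lifts and the
section does not extend to its center.

Define $\tau(q)>0$ as the supremum of those $t>0$ for which there are
$Y\in\dS$, with $\ip{X(q)}Y=\cosh t$, and a lift of $B(Y)$ containing
$\wt B(q)$.

\begin{lemma}\label{lem:tau}
Suppose that $M$ is noncompact and has no puncture, and let $q\in M$. Then
$\tau=\tau(q)$ is finite, and there is a frame in which
$X(q)=(x_0\cosh\tau,\sinh\tau)$ and the following statements hold.
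\begin{enumerate}
\item[(a)] The hemisphere about $x_0$ has a lift $\wt B\supset\wt B(q)$.
\item[(b)] There are ideal points $\zeta_0,\dots,\zeta_n$ of $\wt B$, and
weights $p_i\geq0$, with $\sum p_i=1$ and $\sum p_i\zeta_i=0$ in
$\R^{n+1}$.
\item[(c)] On $\wt B$ we have $\log\sinh\tau\leq\sum p_i\log u_{\zeta_i}$,
with equality at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_k$ be a maximizing sequence. The lifts of the balls $B(Y_k)$ agree on
their overlaps. If the sequence is unbounded, the complements of these balls
shrink to a point along a subsequence, and the complement of that point
lifts. Then $M$ is compact or has a puncture. So we may assume $Y_k\to Y$,
and $B(Y)$ lifts. Choose the frame so that $Y=(x_0,0)$ and $X(q)$ has the
stated form. This gives (a).

Suppose that the convex hull of the compact set of ideal points does not
contain $0$. Then there are a unit vector $a\perp x_0$ and $\lambda>0$ such
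that $a\cdot\zeta<-2\lambda$ at all ideal points. Let $Y_\eps$ be the
normalization of $(x_0+\eps a,-\lambda\eps)$. The part of $B(Y_\eps)$
outside $B(Y)$ lies within $O(\eps)$ of
$\partial B(Y)\cap\{a\cdot\zeta\geq-\lambda\}$. Hence $B(Y_\eps)$ lifts for
small $\eps>0$. But
\[
 \ip{X(q)}{Y_\eps}=\cosh\tau+\lambda\eps\sinh\tau+O(\eps^2),
\]
contrary to the choice of $Y$. Carath\'eodory's theorem now gives (b).

For (c), let $q'\in\wt B$, and let $(t,Y')$ be admissible in the definition
of $\tau(q')$. Then $X(q')=Y'\cosh t+\nu\sinh t$, where
$\nu=(a\sinh\rho,\cosh\rho)$ is a future unit vector and $|a|=1$. By (P) we
have $\ip{Y'}{\zeta_i}\leq0$. Therefore
\[
 u_{\zeta_i}(q')\geq(\cosh\rho-a\cdot\zeta_i\sinh\rho)\sinh t
 \geq e^{-\rho\,a\cdot\zeta_i}\sinh t .
\]
Take logarithms and sum with the weights $p_i$.
\end{proof}

\section{Punctures and Necks}\label{sec:necks}

In this section we assume that $\sigma\leq n-1$. We fix antipodal poles
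$e^\pm\in\S^n$, with equator $\Sigma$, and put $\xi^\pm=(e^\pm,1)$ and
$u_\pm=u_{\xi^\pm}$. Note that $\ip{\xi^+}{\xi^-}=-2$.

\begin{prop}\label{prop:puncture}
$M$ has no puncture.
\end{prop}

\begin{proof}
Suppose that there is a puncture at $e^+$. Let $E$ be the lift of
$\{0<h\leq h_0\}$, where $h=\dist(x,e^+)$ and $h_0$ is small. On $E$ we have
$r<h$, since otherwise the section would extend to $e^+$. Thus $u_\pm>0$ on
$E$, and $u_-\to\infty$ as $h\to0$. For $\beta,\eps>0$ and $0<s<1$, the
function
\[
 F=\log u_-+\frac\beta s\log(u_+^s+\eps)
\]
therefore attains its minimum on $E$. It satisfies the hypotheses of
Lemma~\ref{lem:barrier}, with $A_-=1$ and $0<A_+<\beta$. If for some $s$ and
all $\eps$ the minimum lies on $\partial E$, then letting $\eps\to0$ we
obtain
\begin{equation}\label{eq:pl}
 u_-u_+^\beta\geq\min_{\partial E}u_-u_+^\beta\qquad\text{on $E$.}
\end{equation}

If $\beta<1$, then $4p_+p_-\leq4\beta/(1+\beta)^2<1$, and
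Lemma~\ref{lem:barrier}(c) excludes an interior minimum for small $s$.
Letting $\beta\to1$ in~\eqref{eq:pl}, we find that $u_+u_-$ has a positive
lower bound on $E$. Parts (a) and (b) of the lemma now exclude an interior
minimum for every $\beta$, if $s$ is small. Letting $\beta\to\infty$
in~\eqref{eq:pl}, we conclude that $y=1/u_+$ is bounded on $E$, say
$y\leq y_0$.

Let $X'$ be the component of $X$ orthogonal to $\xi^\pm$, and let $z=yX'$.
In the coordinates $(z,y)$ the de Sitter metric is $(|dz|^2-dy^2)/y^2$, and
$y$ decreases toward the future. On $E$ we have $|z|\geq\cot(h/2)$. Given
$\eps>0$, choose $q_1\in E$ so far out that
\[
 f=y-\eps|z-z(q_1)|^2
\]
is negative on $\partial E$. Then $f$ has a positive interior maximum. At
that point $M$ touches a level set of $f$ from the future.

Move the point of contact to $(0,1)$ by a translation and a dilation, which
are isometries. The level set becomes a graph whose slope there is at most
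$2\sqrt{\eps y_0}$, and whose Hessian is at most $2\eps y_0$. As $\eps\to0$
it tends in $C^2$ to the hypersurface $y=1$, on which $\chi=g$
by~\eqref{eq:linear}. Since $\sigma(g)=n(n-1)/2>n-1$, this
contradicts~\eqref{eq:mono}.
\end{proof}

In the next proposition, $M_j$ is a sequence of images of $M$ under
isometries which preserve the time orientation.

\begin{prop}\label{prop:neck}
Let $q_j\in M_j$, with $X(q_j)\to X_\infty\in\dS$. Suppose that there are
vectors $Y_j^\pm\to X_\infty$ and lifts of $B(Y_j^\pm)$ which meet
$\wt B(q_j)$, and which have ideal points $\zeta_j^\pm\to\zeta^\pm$ with
$\zeta^+\neq\zeta^-$. Then any band whose closure omits $\zeta^+$ and
$\zeta^-$ has, for large $j$, a lift which meets $\wt B(q_j)$, provided that
it meets $B(X_\infty)$.
\end{prop}

\begin{proof}
After applying a convergent sequence of isometries, we may assume that
$\zeta_j^\pm=e^\pm$. Then $X_\infty=(x_0,0)$ with $x_0\in\Sigma$. All lifts
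below pass through the point of $\wt B(q_j)$ over $x_0$. Let
$\Delta_a\subset\Sigma$ be the closed disc of radius $a$ about $x_0$. We
claim that for $a\leq5\pi/6$,
\begin{equation}\label{eq:claim}
 \text{$\Delta_a$ lifts for large $j$, and $r\to\pi/2$ uniformly on the
 lift.}
\end{equation}
This is clear for $a=0$. Assuming it for $a$, we prove it with $a+\rho/2$ in
place of $a$, where $\rho=1/100$.

A ball of radius $\pi/2-o(1)$ lifts about each point of $\wt\Delta_a$. Hence
the $\rho$-neighborhood $W$ of $\Delta_a$ in $\S^n$ lifts, and over $W$ the
hypersurface $M_j$ is the graph of a function $r_j$ with $|dr_j|<1$. Let
$q\in\wt W$ lie within $\rho$ of the lift of $z\in\Delta_a$. The lifted
midpoint of the segment from $x_0$ to $z$ belongs to $\wt B(q)$ and to the
lifts of $B(Y_j^\pm)$. By (P), it follows that $u_\pm>0$ on $\wt W$.

Let $r_\infty$ be the uniform limit of any convergent subsequence of $r_j$,
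and put
\[
 K=\{x\in W: u_+=u_-=0\text{ at }(x,r_\infty(x))\}
  =\{x\in W\cap\Sigma: r_\infty(x)=\pi/2\}.
\]
This set contains $\Delta_a$. It suffices to show that $K=W\cap\Sigma$.

If not, there is a small closed disc in $W\cap\Sigma$, with center $b$, which
meets $K$ in exactly one point $z$, lying on its boundary. The function
$G=u_{(b,0)}$ equals $-b\cdot x$ over $K$, and so has a strict minimum there
at $z$. Consider
\[
 \Psi=G+\Lambda\big(\sqrt{u_+}+\sqrt{u_-}\,\big)
\]
over a small closed ball about $z$. For each large $\Lambda$, choose $j$ so
that the values of $\Psi$ on the graphs of $r_j$ and $r_\infty$ differ by at
most $1/\Lambda$, and take a minimum point of $\Psi$ on the graph of $r_j$.
The minimum value is at most $-b\cdot z+1/\Lambda$. As $\Lambda\to\infty$,
we therefore have $u_\pm\to0$ at these points, the points converge to $z$,
and
\[
 t_\pm:=\tfrac12\Lambda\sqrt{u_\pm}\to0 .
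\]
In particular they are interior minima. We compute at these points.

Let $\beta_\pm=\Lambda/(2\sqrt{u_\pm})$, so that $\beta_\pm\to\infty$ and
$\beta_\pm u_\pm=t_\pm$. Let $V=(b,0)+\beta_+\xi^++\beta_-\xi^-$. This
vector is future timelike, and $\nabla\Psi=0$ says that it is normal to
$M_j$. Thus
\[
 V=-fX+\mu N,\qquad f=G+t_++t_-=O(1),\qquad
 \mu^2=4\beta_+\beta_--1+f^2,
\]
with $\mu>0$. Put $v_\pm=\beta_\pm\nabla u_\pm$, so that
$v_++v_-=-\nabla G$. By~\eqref{eq:linear}, the condition $\nabla^2\Psi\geq0$
reads
\[
 \mu\chi\geq fg+Q,\qquad
 Q=\frac{v_+\otimes v_+}{2t_+}+\frac{v_-\otimes v_-}{2t_-}.
\]
From $N=(V+fX)/\mu$ we get $\hat u_\pm=(2\beta_\mp+fu_\pm)/\mu$ and
$\hat u_{(b,0)}=O(1/\mu)$. The second identity in~\eqref{eq:linear} then
gives
\[
 |v_\pm|^2=\big(\tfrac14+o(1)\big)\mu^2,\qquad
 v_+\cdot\nabla G=O(1),\qquad
 |\nabla G|^2\to c:=1-(b\cdot z)^2>0 .
\]
Since $|v_+\wedge v_-|=|v_+\wedge\nabla G|$, we conclude that
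\[
 \frac{\tr Q}{\mu^2}=\frac{(1+o(1))(t_++t_-)}{8t_+t_-},\qquad
 \frac{\sigma(Q)}{\mu^2}=\frac{c+o(1)}{16t_+t_-}.
\]
Now $\sigma(fg+Q)\geq\sigma(Q)-(n-1)|f|\tr Q$. Hence $(fg+Q)/\mu$ has
positive trace, and its $\sigma$ tends to infinity. By~\eqref{eq:mono}, this
contradicts $\sigma\leq n-1$, and~\eqref{eq:claim} is proved.

Take $a=5\pi/6$. A disc in $\Sigma$ of radius $5\pi/12$ about a point of
$\partial\Delta_a$ lifts for large $j$, and contains
$\Sigma\setminus\Delta_a$. Its intersection with $\Delta_a$ is connected,
because $\dim\Sigma\geq2$. Thus all of $\Sigma$ lifts.

Finally, fix $\eta>0$. Each point of $\wt\Sigma$ is within $\pi/3$ of a
point of $\wt\Delta_a$. For large $j$, the lifted ball about the latter
point contains the meridian through the former, up to distance $\eta$ from
the poles. Lifting these meridians, we obtain a lift of
$\{\dist(\cdot,e^\pm)>\eta\}$. For small $\eta$ this set contains the given
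band.
\end{proof}

\section{A Compactness Theorem}\label{sec:compact}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Suppose that $M$ is not compact. By Proposition~\ref{prop:puncture} it has
no puncture, so Lemma~\ref{lem:tau} applies. Choose $q_j$ with
$\tau(q_j)\to\tau_0=\inf\tau$. Let $M_j$ be the image of $M$ normalized at
$q_j$ as in that lemma, with $x_0$ fixed.

\medskip\noindent\emph{Case 1: $\tau_0>0$.}
Let $F_j=\sum p_i\log u_{\zeta_i}$ be the function of
Lemma~\ref{lem:tau}(c). Along a subsequence the weights and the ideal points
converge. Then $F_j$ converges smoothly to a function $F$ of the same form
near $X_\infty=(x_0\cosh\tau_0,\sinh\tau_0)$. The gradient of $F$ in $\dS$
is $-(Z+X)$, where $Z=\sum p_i(\zeta_i,1)/u_{\zeta_i}$, and it has squared
length $\ip ZZ-1<0$. So the level set of $F$ through $X_\infty$ is
spacelike. Lemma~\ref{lem:barrier}(a), applied to this level set, shows that
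it has $\chi>0$ and $\sigma>n-1$.

Over a fixed small ball about $x_0$, the hypersurface $M_j$ is a graph with
$|dr|<1$. On this graph $F_j\geq\log\sinh\tau_0$, while
$F_j(q_j)\to\log\sinh\tau_0$. Hence, for fixed $\eps>0$, the function
$F_j+\eps\dist(x,x_0)^2$ has interior minima on the graph which converge to
$X_\infty$. At these points $M_j$ touches a level set of this function from
the future. If $\eps$ is small and $j$ is large, that level set is spacelike,
with $\chi>0$ and $\sigma>n-1$. This contradicts~\eqref{eq:mono}.

\medskip\noindent\emph{Case 2: $\tau_0=0$.}
By Lemma~\ref{lem:tau}(b), the lifted hemisphere $\wt B_j$ has two ideal
points at distance at least $\pi/2$. After a bounded sequence of isometries
and passage to a subsequence, we may assume that these points are $e^\pm$,
and that $X(q_j)\to(x_0,0)$ with $x_0\in\Sigma$.

Let $A=\S^n\setminus(K_+\cup K_-)$ be the largest band that lifts through
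$q_j$, where $K_\pm$ is a closed ball about $e^\pm$ of radius $\delta_\pm$.
We omit the index $j$ from this notation. By Proposition~\ref{prop:neck},
$\delta_\pm\to0$. By (P) and the absence of punctures, $\delta_\pm>0$. Since
$A$ is maximal,
\begin{equation}\label{eq:max}
 \text{no ball with a lift meeting $\wt A$ contains $K_+$ or $K_-$.}
\end{equation}
We will construct a function on $\wt A$ which has no local minimum, and then
show that it must have one.

Let $a_\pm=(e^\pm,-\cos\delta_\mp)$ and $\omega_\pm(\zeta)=\ip\zeta{a_\pm}$.
Then $\omega_\pm\leq2$, and $\omega_\pm>0$ exactly off $K_\mp$. For
$q\in\wt A$ and $t\geq0$, put
\[
 B^\pm_t(q)=B(X(q)+ta_\pm)=\{\zeta:u_\zeta(q)<t\,\omega_\pm(\zeta)\}.
\]
This set contains $x(q)$. By~\eqref{eq:max} there is a point of $K_\mp$
outside $\overline{B(q)}$, and the defining inequality is strictly reversed
there. Thus $B_t^\pm(q)$ is a round ball. Define
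\[
 U_\pm(q)=\inf\{t\geq0: B_t^\pm(q)\text{ does not lift through $q$}\}.
\]
This number is positive, because $\overline{B(q)}$ lifts.
By~\eqref{eq:max}, it is at most $\max_{K_\pm}u_\zeta(q)/\omega_\pm(\zeta)$.
In particular $U_\pm(q_j)\to0$.

For $t=U_\pm(q)$ the ball $B_t^\pm(q)$ lifts, and has an ideal point
$\zeta_\pm$. By (P) we have $u_{\zeta_\pm}(q)>0$, so that
$\omega_\pm(\zeta_\pm)>0$. Also $\zeta_\pm\notin A$ by (P), and therefore
$\zeta_\pm\in K_\pm$. A third application of (P) shows that
\begin{equation}\label{eq:support}
 U_\pm\leq u_{\zeta_\pm}/\omega_\pm(\zeta_\pm)
 \quad\text{near $q$, with equality at $q$.}
\end{equation}
For $t<U_\pm(q)$ the ball $B_t^\pm(q)$ has no ideal point, since such a
point would have $\omega_\pm>0$ and would lie in $B^\pm_{t'}(q)$ for $t'>t$.
Hence $U_\pm$ is lower semicontinuous, and by~\eqref{eq:support} it is
continuous. By~\eqref{eq:support} and Lemma~\ref{lem:barrier}(a), applied to
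$\log u_{\zeta_+}+\log u_{\zeta_-}$,
\begin{equation}\label{eq:nomin}
 \text{$U_+U_-$ has no local minimum on $\wt A$.}
\end{equation}

We claim that there is $0<\eps<1/10$ such that, for large $j$ and either
choice of sign, no point of $\wt A$ satisfies
\begin{equation}\label{eq:forbidden}
 U_\pm\leq\eps\delta_\pm\quad\text{and}\quad U_\mp\leq\eps/\delta_\pm .
\end{equation}
Otherwise, after passing to a subsequence and exchanging the poles if
necessary, there are points $p_j\in\wt A$ at which $U_+/\delta_+\to0$ and
$\delta_+U_-\to0$. Let $\zeta_\pm$ be the corresponding ideal points. Let
$L$ be the boost with $L\xi^+=\delta_+\xi^+$ and $L\xi^-=\xi^-/\delta_+$. In
the stereographic coordinate $z$ with $|z|=\tan(\dist(\cdot,e^+)/2)$, it
acts by $z\mapsto z/\delta_+$. Thus $LK_+=\{|z|\leq\frac12+o(1)\}$, and
$LK_-$ shrinks to $z=\infty$.

Along a subsequence, the null vectors $\delta_+^{-1}L(\zeta_+,1)$ and
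$\delta_+L(\zeta_-,1)$ have nonzero limits. These limits represent a point
$z_0$ with $|z_0|\leq\frac12$ and the point $\infty$.
By~\eqref{eq:support}, the inner products of both vectors with $LX(p_j)$
tend to zero. Their orthogonal complement is spacelike, so we may assume
that $LX(p_j)$ converges. Its limit determines a half-space with $z_0$ on
the boundary. Moreover, from
\[
 a_\pm=\tfrac12(1-\cos\delta_\mp)\,\xi^\pm
      -\tfrac12(1+\cos\delta_\mp)\,\xi^\mp
\]
we see that $La_+=O(1/\delta_+)$ and $La_-=O(\delta_+)$. Therefore
$U_\pm(p_j)\,La_\pm\to0$.

Proposition~\ref{prop:neck} now applies to $LM_j$, with
$Y_j^\pm=L(X(p_j)+U_\pm a_\pm)$. For large $j$ the band
\[
 A'=\{|z-z_0|>1/100,\ |z|<100\}
\]
has a lift which meets $\wt B(p_j)$. The set $LA\cap A'$ is an intersection
of three balls, and it meets $LB(p_j)$. Thus the lifts of $LA$ and $A'$
agree there, and the band
\[
 \{|z-z_0|>1/100\}\setminus LK_-\subset LA\cup A'
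\]
lifts. Its lift meets $\wt B_j$, so by (P) it does not contain $e^+$, which
is the point $z=0$. Hence $|z_0|\leq1/100$, and the band contains
$\{|z|>1/50\}\setminus LK_-$. This contradicts the maximality of $A$, and
proves the claim.

Finally, consider the set
\[
 C=\{q\in\wt A: U_+U_-\leq\eps^2,\ U_-\leq\eps/\delta_+,\
 U_+\leq\eps/\delta_-\}.
\]
If $\dist(x(q),e^+)\leq2\delta_+$, then $r(q)\leq3\delta_+$
by~\eqref{eq:max}. In this case $u_{\zeta_-}(q)\geq1/(3\delta_+)$, and so
$U_-(q)\geq1/(6\delta_+)$. The same holds with the poles exchanged. Thus $C$
lies over a compact subset of $A$, and is compact.

For large $j$ we have $q_j\in C$ and $U_+U_-<\eps^2$ at $q_j$. Hence
$U_+U_-<\eps^2$ at a point where $U_+U_-$ attains its minimum over $C$. If
$U_\mp=\eps/\delta_\pm$ at this point, then~\eqref{eq:forbidden} holds,
which is impossible. So all three inequalities defining $C$ are strict
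there, and $U_+U_-$ has a local minimum. This
contradicts~\eqref{eq:nomin}.

Therefore $M$ is compact. The map $x\colon M\to\S^n$ is then a covering, and
hence a diffeomorphism.
\end{proof}

\end{document}
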